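\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ep{\epsilon}
\def\LL{\mathscr{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\sX{\mathsf{X}}
\def\bt{\bar\theta}
\def\sgn{\operatorname{sgn}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Fluctuations and metastability for slow-fast SDEs]
{Fluctuations, sharp large deviations and metastability for slow-fast stochastic differential equations driven by $\alpha$-stable processes}
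\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deviations from the averaging principle for fully coupled slow-fast systems driven by $\alpha$-stable processes, $\alpha\in(1,2)$, in any dimension. When the slow and fast drifts grow like $|y|^q$ and $|y|^p$ in the fast variable, the deviations are governed by the index $\kappa=\alpha/(q+1-p)>1$. We prove that the rescaled averaging error has a Gaussian limit for $\kappa\ge2$, and converges in probability to a jump process of index $\kappa$ for $\kappa<2$. When only the fast variable is forced, we obtain, for every $\kappa>1$, the exact asymptotics of large deviation probabilities, which have order $\ep^{\kappa-1}$. From these we derive a Kramers law with its exact constant, convergence to a Markov chain on the attractors of the averaged equation, and the limit of the invariant measures.
\end{abstract}

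\maketitle

\section{Introduction}

Many models in climate science, chemistry and biology couple a slow variable to a rapidly fluctuating one. When the ratio $\ep$ of the two time scales is small, the averaging principle of Khasminskii \cite{K1} replaces the slow variable by the solution of a closed equation. This is a law of large numbers, and for Wiener noise it is completed by two further theories. The first says that the error has size $\sqrt\ep$ and is asymptotically Gaussian, see e.g. \cite{K2,RX}. The second says that deviations of order one are exponentially unlikely, and gives the logarithmic asymptotics of the transition times between attractors of the averaged equation, see e.g. \cite[Chapter 7]{FW} and \cite{BGTV,Ki}. Such transitions are a central concern of Hasselmann's programme \cite{H}, in which fast weather drives slow climate.

\vspace{1mm}
Stable noise is a standard model for heavy-tailed forcing, and it has been proposed for paleoclimate records \cite{D}. Averaging with such noise was studied by Bao, Yin and Yuan \cite{BYY}. Sun, Xie and Xie \cite{SXX} obtained the strong order $1-1/\alpha$ for smooth Lipschitz coefficients and a strongly monotone fast drift, and showed by a linear example that this order can be attained. They also obtained the weak order $1$ for a bounded slow drift. Rates for more general systems can be found in \cite{LZ,YY,Y1}.

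\vspace{1mm}
Much less is known beyond rates. A Gaussian fluctuation limit for noise with truncated jumps is given in \cite{YXWJ}. Thompson, Kuske and Monahan \cite{TKM} used perturbation and Fourier methods to derive stable reduced models when the slow drift is linear in the fast variable. Yin \cite{Y2} proved a stable limit theorem for the time integral of the drift of an ergodic stable-driven SDE. The closest result is due to Zhao, Liu and Wang \cite{ZLW}. They consider the scalar system $\dot X=Y^q$, with $q$ odd and with fast drift $-|y|^p\sgn y$, in which neither drift depends on $X$. They discover a transition between stable and Gaussian limits at $q+1-p=\alpha/2$, with a logarithm on the critical line, and prove convergence of finite-dimensional distributions by means of an explicit odd corrector. We know of no earlier result on large deviations or metastability for coupled systems with a stable-driven fast variable.

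\vspace{1mm}
This paper deals with the fully coupled system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=b(X^\ep_t,Y^\ep_t)\,dt+\sigma\,dL^1_t,& X^\ep_0&=x\in\RR^{d_1},\\
dY^\ep_t&=\ep^{-1}f(X^\ep_t,Y^\ep_t)\,dt+\ep^{-1/\alpha}dL^2_t,& Y^\ep_0&=y\in\RR^{d_2},
\end{aligned}\right.
\end{equation}
where $\sigma\ge0$ and $L^1,L^2$ are independent isotropic $\alpha$-stable processes, $\alpha\in(1,2)$. The case $\sigma=1$ is the system of \cite{SXX}, and $\sigma=0$ is Hasselmann's setting.

\vspace{1mm}
We ask what replaces the two theories above. Suppose that $b$ grows like $|y|^q$ and that $f$ pulls back with strength $|y|^p$. A jump of $Y^\ep$ of size $R$ then displaces $X^\ep$ by about $\ep R^{q+1-p}$, and such displacements have tail index $\kappa=\alpha/(q+1-p)$. The averaged drift is well defined for $\kappa>1$, and our results cover this whole range. We identify the limit of the rescaled error in the three cases $\kappa>2$, $\kappa=2$ and $\kappa<2$. For $\sigma=0$ we show that a deviation of order one has probability asymptotic to an explicit multiple of $\ep^{\kappa-1}$. This gives exact asymptotics for exit times, transition rates and invariant measures. For $\kappa>2$ the fluctuations are Gaussian, and yet the transitions take only polynomial time. No global monotonicity of $f$ is assumed.

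\vspace{1mm}
As in \cite{PV,SXX}, our main tool for the fluctuations is the Poisson equation
\begin{equation}\label{PE}
-\LL^x_2\Phi(x,\cdot)=b(x,\cdot)-\bar b(x),\qquad \Phi(x,0)=0,
\end{equation}
where $\LL_2^x$ generates the frozen fast process and $\bar b$ is the averaged drift. In our generality $\Phi$ is not explicit and the frozen process need not mix exponentially. We construct $\Phi$ by vanishing discount, using a compactness argument from ergodic control (see e.g. Biswas and Khan \cite{BK}). We then prove weighted Lipschitz estimates in both variables and find the profile of $\Phi$ at infinity. For the large deviations we separate large and small jumps, as is done for heavy-tailed sums in \cite{CRZ,HLMS} and for small L\'evy perturbations of flows in \cite{HP,IP,WR}. Here the noise is not small and does not act on the slow variable. We must therefore show that averaging holds with overwhelming probability between large jumps, although $b$ is unbounded, and we must follow the coupled motion after a large jump. The idea that a limiting jump is determined by a whole excursion appears, for deterministic systems, in Chevyrev, Korepanov and Melbourne \cite{CKM}.

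\vspace{1mm}
Section 2 contains the assumptions, the main results and an example. Section 3 treats the frozen equation and the Poisson equation, and the main results are proved in Section 4. The Appendix collects the quoted regularity and martingale results and some a priori estimates. The constants $c,C>0$ may change from line to line and never depend on $\ep$.

\section{Notations and main results}

We write $\jb y=(1+|y|^2)^{1/2}$, $V_r(y)=\jb y^r$ and $v^{\otimes2}=vv^\top$. The closed ball of radius $r$ around the origin is $B_r$. The process $L^k$ has L\'evy measure $\nu_k(dz)=c_{\alpha,d_k}|z|^{-d_k-\alpha}dz$ and compensated jump measure $\tilde N^k$. The symbols $O_\PP$ and $o_\PP$ refer to tightness and to convergence in probability as $\ep\to0$.

Throughout, $p,q>0$ are fixed and
\[
\theta:=q+1-p\in(0,\alpha),\qquad \kappa:=\alpha/\theta,\qquad \bt:=\theta\vee1,\qquad \alpha_*:=\alpha+p-1 .
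\]
We also put $m:=p\vee q$, so that $m=\bt+p-1<\alpha_*$. We use the following conditions.

\smallskip\noindent\textbf{(A1)} The functions $b,f$ are locally Lipschitz. There are $\beta,C>0$ such that for all $x,y$,
\[
y\cdot f(x,y)\le C-\beta|y|^{p+1},\qquad x\cdot b(x,y)\le C\jb x^2\jb y^q .
\]
Moreover, $|b(x,y)|\le C\jb y^q$ locally uniformly in $x$.

\smallskip\noindent\textbf{(A2)} The functions $b,f$ are $C^1$ and, locally uniformly in $x$,
\begin{gather*}
|\nabla_xb|+\jb y|\nabla_yb|\le C\jb y^m,\qquad |\nabla_xf|+|\nabla_yf|\le C\jb y^p,\\
v\cdot\nabla_yf(x,y)v\le-\beta|y|^{p-1}|v|^2\quad\text{for all } v\in\RR^{d_2}\text{ and }|y|\ge C .
\end{gather*}

\noindent\textbf{(A3)} There are locally Lipschitz functions $b_\infty,f_\infty$ on $\RR^{d_1}\times(\RR^{d_2}\setminus\{0\})$ such that, locally uniformly on this set as $R\to\infty$,
\[
R^{-q}b(x,Ry)\to b_\infty(x,y),\qquad R^{-p}f(x,Ry)\to f_\infty(x,y).
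\]

Let $\cA=-(-\Delta_y)^{\alpha/2}$ and $\LL_2^x=\cA+f(x,\cdot)\cdot\nabla_y$. This operator generates the frozen equation
\begin{equation}\label{frozen}
dY^{x,y}_t=f(x,Y^{x,y}_t)\,dt+dL^2_t,\qquad Y^{x,y}_0=y.
\end{equation}
We show in Section 3 that, under (A1), this equation has a unique invariant measure $\mu^x$, that $\bar b(x)=\int b(x,y)\mu^x(dy)$ is well defined, and that \eqref{PE} has a unique solution $\Phi$ in a natural class. The averaged equation is
\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t)\,dt+\sigma\,dL^1_t,\qquad \bar X_0=x .
\end{equation}
Under (A3), let $\zeta$ solve $\dot\zeta=f_\infty(x,\zeta)$, $\zeta_0=z\ne0$, up to the time $u_*\le\infty$ at which it reaches $0$. Put
\begin{equation}\label{Phiinf}
\Phi_\infty(x,z)=\int_0^{u_*}b_\infty(x,\zeta_u)\,du,\qquad\Phi_\infty(x,0)=0 .
\end{equation}

Our first result describes the rescaled error
\[
Z^\ep=\frac{X^\ep-\bar X}{a_\ep},\qquad
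a_\ep=\begin{cases}\ep^{1/2},&\kappa>2,\\ (\ep\log(1/\ep))^{1/2},&\kappa=2,\\ \ep^{1-1/\kappa},&\kappa<2.\end{cases}
\]

\begin{theorem}[\textbf{Fluctuations}]\label{T1}
Assume (A1) and (A2), and also (A3) if $\kappa\le2$. Then $\bar b\in C^1$, and the following hold for every $\sigma\ge0$, $T>0$ and initial value $(x,y)$.

(i) If $\kappa\ge2$, then $(Z^\ep,L^1)$ converges in law in $C([0,T])\times D([0,T])$ to $(Z,L^1)$, where
\[
dZ_t=\nabla\bar b(\bar X_t)Z_t\,dt+\Sigma(\bar X_t)^{1/2}dW_t,\qquad Z_0=0 .
\]
Here $W$ is a Brownian motion independent of $L^1$, and
\[
\Sigma(x)=\begin{cases}\displaystyle\iint\big(\Phi(x,y+w)-\Phi(x,y)\big)^{\otimes2}\nu_2(dw)\mu^x(dy),&\kappa>2,\\[3mm]
\displaystyle\frac{c_{\alpha,d_2}}{\alpha}\int_{|z|=1}\Phi_\infty(x,z)^{\otimes2}\,dS(z),&\kappa=2,\end{cases}
\]
where $dS$ is the surface measure (the counting measure if $d_2=1$).

(ii) If $\kappa<2$, then $Z^\ep_t\to Z_t$ for every $t$ and $\int_0^T|Z^\ep_t-Z_t|dt\to0$, both in probability, where
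\[
dZ_t=\nabla\bar b(\bar X_t)Z_t\,dt+\int_{\RR^{d_2}}\Phi_\infty(\bar X_{t-},z)\,\tilde N^2(dt,dz),\qquad Z_0=0 .
\]
\end{theorem}

\begin{remark}
(a) For $\kappa>2$, $\Sigma(x)$ vanishes only if $b(x,\cdot)$ is constant. For $\kappa\le2$, $\Phi_\infty(x,\cdot)$ vanishes identically only if $b_\infty(x,\cdot)$ does. Apart from these degenerate cases, $a_\ep$ is the exact size of the error. The convergence in (ii) is then not uniform in time, because $Z^\ep$ is continuous and $Z$ has jumps.

(b) The assumptions of \cite{SXX} imply (A1) and (A2) with $p=q=1$, so that $\kappa=\alpha$. Under (A3), part (ii) identifies the limit behind the order $1-1/\alpha$. If $b$ is bounded, as in the weak convergence theorem of \cite{SXX}, we may take $q<\alpha/2$. The error is then Gaussian and of order $1/2$.

(c) For $p\ge1$ the theorem contains the model of \cite{ZLW}. This includes the case $p=q+1$ left open there, since $q$ may be increased in (A1) and (A2). For $p<1$ it applies once their drift is smoothed near the origin.
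\end{remark}

For the remaining results we take $\sigma=0$ and write $\bar X_t(x)$ for the averaged flow. For $z\neq 0$ consider the \emph{excursion equation}
\begin{equation}\label{exc}
\dot\xi=b_\infty(\xi,\zeta),\qquad\dot\zeta=f_\infty(\xi,\zeta),\qquad(\xi_0,\zeta_0)=(x,z),
\end{equation}
again up to the time $u_*$ at which $\zeta$ reaches $0$. By Lemma \ref{Lexc}, $\xi$ extends continuously to $[0,u_*]$. We call this curve the excursion from $(x,z)$, and we denote its range by $\cE(x,z)$ and its endpoint by $\Gamma(x,z)$. For $z=0$ it is the constant curve $x$. If $b_\infty=g(x)y$ and $f_\infty=-y$, then $\Gamma$ is the Marcus jump rule that appears in \cite{TKM}.

An excursion takes vanishing time on the slow scale, so we regard paths as curves. We equip the continuous maps $[0,1]\to[0,T]\times\RR^{d_1}$ with the Fr\'echet distance $\inf_\psi\sup_s|\sX(s)-\sX'(\psi(s))|$, where $\psi$ runs over the increasing homeomorphisms of $[0,1]$. Let $\sX^\ep$ and $\bar\sX_x$ be the graphs of $X^\ep$ and $\bar X(x)$ over $[0,T]$. The curve $\sX_{x,t,z}$ follows $\bar\sX_x$ until time $t$, then runs along the excursion from $(\bar X_t(x),z)$ with its time coordinate held at $t$, and then follows the averaged flow from $\Gamma(\bar X_t(x),z)$. Define the measure
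\[
\mathbf n_x(\cdot)=\int_0^T\nu_2\{z:\sX_{x,t,z}\in\cdot\,\}\,dt .
\]

\begin{theorem}[\textbf{Sharp large deviations}]\label{T2}
Let $\sigma=0$. Assume (A1), (A3), and that $\bar b$ is locally Lipschitz (as it is under (A2)). Let the initial values satisfy $x_\ep\to x$ and $y_\ep=o(\ep^{-1/\theta})$. Then for every open set of curves $\mathcal O$ and every closed set $\mathcal F$ with $\bar\sX_x\notin\mathcal F$,
\[
\liminf_{\ep\to0}\ep^{1-\kappa}\PP(\sX^\ep\in\mathcal O)\ge\mathbf n_x(\mathcal O),\qquad
\limsup_{\ep\to0}\ep^{1-\kappa}\PP(\sX^\ep\in\mathcal F)\le\mathbf n_x(\mathcal F)<\infty .
\]
\end{theorem}

We now turn to the time scale $\ep^{1-\kappa}$. By an \emph{attractor} we mean a compact, invariant, asymptotically stable set $A$ of the averaged flow that carries exactly one invariant probability measure $\pi$. Stable equilibria and stable limit cycles are examples. Its basin $\cB$ is open, and compact subsets of $\cB$ are attracted uniformly.

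\begin{theorem}[\textbf{Metastability}]\label{T3}
Under the assumptions of Theorem \ref{T2}, let $A_1,\dots,A_n$ be disjoint attractors with measures $\pi_j$ and basins $\cB_j$. Suppose that for every $x$,
\begin{equation}\label{B}
\Gamma(x,z)\in\cB_1\cup\dots\cup\cB_n\quad\text{for $\nu_2$-a.e. }z .
\end{equation}
Let $J$ be the Markov chain on $\{1,\dots,n\}$ whose generator $Q$ has the entries
\[
Q_{ij}=(\pi_i\otimes\nu_2)\{(x,z):\Gamma(x,z)\in\cB_j\},\qquad j\ne i .
\]

(i) Let $x\in\cB_i$, $y\in\RR^{d_2}$ and $0<t_1<\dots<t_k$. For all compact neighborhoods $U_j\subset\cB_j$ of $A_j$ and all indices $i_1,\dots,i_k$,
\[
\lim_{\ep\to0}\PP\big(X^\ep_{t_l\ep^{1-\kappa}}\in U_{i_l},\ l\le k\big)=\PP\big(J_{t_l}=i_l,\ l\le k\,\big|\,J_0=i\big).
\]

(ii) Suppose also that $x\cdot b(x,y)\le-\beta|x|^2+C\jb x\jb y^q$ and that $J$ has a unique stationary distribution $(w_j)$. Then \eqref{sys} has invariant probability measures $\Pi^\ep$, and for any choice of them the $x$-marginals converge weakly to $\sum_jw_j\pi_j$.
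\end{theorem}

\begin{theorem}[\textbf{Kramers' law}]\label{T4}
Under the assumptions of Theorem \ref{T2}, let $A$ be an attractor with measure $\pi$ and basin $\cB$. Let $D\supset A$ be bounded, open and forward invariant under the averaged flow, with $\overline D\subset\cB$. Suppose that
\[
Q_D:=(\pi\otimes\nu_2)\{\cE(x,z)\not\subset D\}=(\pi\otimes\nu_2)\{\cE(x,z)\not\subset\overline D\}>0 .
\]
Let $\tau^\ep$ be the exit time of $X^\ep$ from $D$. Then, for $x\in D$ and any $y$, $Q_D\ep^{\kappa-1}\tau^\ep$ converges in law to an exponential variable with mean one, and
\[
\EE\tau^\ep=(1+o(1))\,Q_D^{-1}\ep^{1-\kappa}.
\]
\end{theorem}

\begin{example}
Take $d_1=d_2=1$, $\sigma=0$ and
\[
b(x,y)=x-x^3+y\jb y^{q-1},\qquad f(x,y)=-k(x)\,y\jb y^{p-1},
\]
where $k$ is smooth and lies between two positive constants. Conditions (A1)--(A3) hold, and $\bar b(x)=x-x^3$ because $\mu^x$ is symmetric. The attractors are $\pm1$. Solving the two limiting ODEs gives
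\[
\Phi_\infty(x,z)=\frac{|z|^\theta\sgn z}{\theta k(x)},\qquad\int_x^{\Gamma(x,z)}k(s)\,ds=\frac{|z|^\theta\sgn z}{\theta},
\]
so \eqref{B} holds. Put $I_-=\int_{-1}^0k$ and $I_+=\int_0^1k$. The chain $J$ leaves $\pm1$ at the rate $\alpha^{-1}c_{\alpha,1}(\theta I_\pm)^{-\kappa}$, and the stationary law of $X^\ep$ converges to
\[
\frac{I_-^\kappa\,\delta_{-1}+I_+^\kappa\,\delta_{1}}{I_-^\kappa+I_+^\kappa}.
\]
The averaged equation does not involve $k$, and the fluctuations at the equilibria involve only $k(\pm1)$. Neither of them determines these weights.
\end{example}

\section{Non-local Poisson equation}

In this section (A1) is assumed and all constants are locally uniform in $x$. We fix $r_*\in(\bt,\alpha)$ and $0<\gamma<(\alpha-1)\wedge(2-\alpha)$. Let $\cD$ be the class of functions $u\in C^{\alpha+\gamma}_{\rm loc}(\RR^{d_2})$ with $u=O(\jb y^{\bt})$. We choose $K$ so that the Lyapunov inequality \eqref{lyap} holds for each of the finitely many exponents $r$ used below.

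\subsection{The frozen equation}

Let $u\in\cD$ with $|\LL^x_2u|\le C\jb y^m$. For every bounded stopping time $\tau$ we have Dynkin's formula
\begin{equation}\label{dynkin}
\EE u(Y^{x,y}_\tau)=u(y)+\EE\int_0^\tau\LL_2^xu(Y^{x,y}_s)\,ds .
\end{equation}
Indeed, apply It\^o's formula to mollifications of $u$ up to the exit time from a ball. The localization can be removed by \eqref{mom} with $r=r_*>\bt$. The same estimate gives $\EE|u(Y^{x,y}_t)|\le C(V_{r_*}(y)+t)^{\bt/r_*}=o(t)$. Hence
\begin{equation}\label{ces}
\lim_{t\to\infty}\frac1t\int_0^t\EE\,\LL^x_2u(Y^{x,y}_s)\,ds=0 .
\end{equation}
The next estimate takes the place of a mixing rate.

\begin{lemma}\label{Lap}
Let $r\in\{\theta,\bt\}$ and $\omega\in[0,1]$. If $u\in\cD$, $u(0)=0$ and $|\omega u-\LL_2^xu|\le\jb y^{r+p-1}$, then $|u|\le C\jb y^r$, where $C$ does not depend on $u$ or $\omega$.
\end{lemma}

\begin{proof}
Let $S=\max_{B_K}|u|$, and let $c$ be the constant in \eqref{lyap}. For $\delta>0$ the function $w=u-S-c^{-1}V_r-\delta V_{r_*}$ tends to $-\infty$ at infinity. Suppose that it has a positive maximum at $y_0$. Then $|y_0|>K$, $u(y_0)>0$ and $\LL^x_2w(y_0)\le0$. But \eqref{lyap} gives $\LL_2^xw(y_0)>\omega u(y_0)\ge0$, a contradiction. Letting $\delta\to0$, and arguing likewise for $-u$, we get
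\begin{equation}\label{ap1}
|u|\le S+c^{-1}V_r .
\end{equation}

It remains to bound $S$. Otherwise there are $x_n\to x$, $\omega_n\to\omega$ and functions $u_n$ with $S_n\to\infty$. By \eqref{ap1} and (R2) in the Appendix, $u_n/S_n$ is bounded in $C^{1+\gamma}_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a function $v$ with
\[
|v|\le1,\qquad\max_{B_K}|v|=1,\qquad v(0)=0,
\]
and $\cA v=\omega v-f(x,\cdot)\cdot\nabla v$ in the sense of distributions. By (R2), $v\in\cD$. After a change of sign, $v(y_0)=1$ for some $y_0$. Since $v$ is not constant and $\nu_2$ has full support, $\LL_2^xv(y_0)=\cA v(y_0)<0\le\omega v(y_0)$. This contradicts the equation.
\end{proof}

\begin{proposition}\label{Perg}
(i) Equation \eqref{frozen} has a unique invariant probability measure $\mu^x$. It is weakly continuous in $x$, and $\sup_x\mu^x(\jb y^s)<\infty$ for $s<\alpha_*$. If $x_n\to x$, $(y_n)$ is bounded and $t_n\to\infty$, then
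\begin{equation}\label{unif}
\frac1{t_n}\int_0^{t_n}\PP(Y^{x_n,y_n}_s\in\cdot\,)\,ds\to\mu^x\quad\text{weakly}.
\end{equation}

(ii) If $u\in\cD$ and $|\LL_2^xu|\le C\jb y^m$, then $\mu^x(\LL^x_2u)=0$.

(iii) If $g$ is locally Lipschitz and $|g|\le\jb y^q$, there is a unique $u\in\cD$ with $u(0)=0$ and $-\LL_2^xu=g-\mu^x(g)$. It satisfies $|u|\le C\jb y^\theta$.
\end{proposition}

\begin{proof}
Let $g$ be as in (iii) and $\omega\in(0,1]$. Take smooth cutoffs $0\le\chi_n\le1$ with compact support and $\chi_n=1$ on $B_n$. By (R1) there is a bounded solution $u_n\in C^{\alpha+\gamma}$ of
\[
\omega u_n-\cA u_n-\chi_nf(x,\cdot)\cdot\nabla u_n=\chi_ng .
\]
By Lemma \ref{Llyap} and its proof, $\cA V_\theta\le C$ and $f\cdot\nabla V_\theta\le C-c\jb y^q$. Hence $C_1V_\theta+C_2/\omega$ is a supersolution for the right-hand side $\chi_n\jb y^q$, with constants independent of $n$ and $\omega$. The maximum principle gives $|u_n|\le C_1V_\theta+C_2/\omega$. By (R2), a subsequence converges to some $u^\omega\in\cD$ with $\omega u^\omega-\LL_2^xu^\omega=g$ and $|\omega u^\omega(0)|\le C$.

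Lemma \ref{Lap}, applied to $u^\omega-u^\omega(0)$, gives $|u^\omega-u^\omega(0)|\le C\jb y^\theta$. Using (R2) again and letting $\omega\to0$ along a subsequence, we obtain $u\in\cD$ and a constant $\bar g$ with
\[
-\LL_2^xu=g-\bar g,\qquad u(0)=0,\qquad|u|\le C\jb y^\theta .
\]
By \eqref{ces}, $t^{-1}\int_0^t\EE g(Y^{x,y}_s)ds\to\bar g$ for every $y$. If $g$ is bounded, integration in $y$ shows that $\mu(g)=\bar g$ for every invariant probability $\mu$. So there is at most one such measure.

By \eqref{mom}, the measures in \eqref{unif} have bounded moments of each order $s<\alpha_*$. They are therefore tight. Since $Y^{x,y}_t$ is continuous in probability in $(x,y)$, their limit points are invariant for the parameter $x$. This proves the existence of $\mu^x$, the moment bound and \eqref{unif}. The same argument applied to $\mu^{x_n}$ proves the continuity. As $m<\alpha_*$, we may pass to the limit in \eqref{ces}, which gives (ii) and $\bar g=\mu^x(g)$. Uniqueness in (iii) follows from Lemma \ref{Lap}, applied to multiples of the difference of two solutions.
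\end{proof}

\subsection{Poisson equation}

Put $\tilde b=b-\bar b$. By Proposition \ref{Perg}, equation \eqref{PE} has a unique solution with $\Phi(x,\cdot)\in\cD$, and
\begin{equation}\label{P1}
|\Phi(x,y)|\le C\jb y^\theta .
\end{equation}

\begin{proposition}\label{Preg}
(i) Under (A2), $\bar b\in C^1$ and
\begin{equation}\label{P2}
|\nabla_y\Phi(x,y)|\le C\jb y^{\bt-1},\qquad|\Phi(x,y)-\Phi(x',y)|\le C|x-x'|\jb y^{\bt}.
\end{equation}

(ii) Under (A3), $R^{-\theta}\Phi(x,Rz)\to\Phi_\infty(x,z)$ locally uniformly on $\RR^{d_1}\times\RR^{d_2}$ as $R\to\infty$. The function $\Phi_\infty$ is continuous, and it is positively homogeneous of degree $\theta$ in $z$.
\end{proposition}

\begin{proof}
\emph{Regularity in $y$.} By \eqref{P1} and (R2), $\Phi(x,\cdot)$ is bounded in $C^{1+\gamma}$ on each ball. Enlarge $K$ so that the monotonicity in (A2) holds outside $B_K$. Let $|y|>K+1$ and $|y-y'|\le1$, and put
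\[
Y=Y^{x,y},\qquad Y'=Y^{x,y'},\qquad d_t=|Y_t-Y'_t|,\qquad\tau=\inf\{t:|Y_t|\le K+1\}.
\]
By \eqref{mom} with $r=\theta$, $\tau$ is finite. The noise cancels in $Y-Y'$, so before $\tau$ we have $\dot d_t\le-c\jb{Y_t}^{p-1}d_t$, and in particular $d_t\le d_0$. Also $\LL^x_2V_{\bt-1}\le0$ outside $B_K$, trivially so if $\bt=1$. Therefore
\[
d_tV_{\bt-1}(Y_t)+c\int_0^td_s\jb{Y_s}^{m-1}ds,
\]
stopped at $\tau$, is a nonnegative supermartingale. By (A2),
\[
\EE\int_0^\tau|b(x,Y_s)-b(x,Y'_s)|\,ds\le C\,\EE\int_0^\tau d_s\jb{Y_s}^{m-1}ds\le Cd_0\jb y^{\bt-1}.
\]
Apply \eqref{dynkin} to $Y$ and $Y'$ at $\tau\wedge t$. We may let $t\to\infty$, because $V_{r_*}(Y_{\tau\wedge t})$ is a supermartingale and $r_*>\theta$. We obtain
\[
|\Phi(x,y)-\Phi(x,y')|\le\EE|\Phi(x,Y_\tau)-\Phi(x,Y'_\tau)|+Cd_0\jb y^{\bt-1}.
\]
Both $Y_\tau$ and $Y'_\tau$ lie in $B_{K+2}$, so the expectation is at most $Cd_0$. This proves the first estimate in \eqref{P2}.

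\emph{Regularity in $x$.} The function $u=\Phi(x,\cdot)-\Phi(x',\cdot)$ satisfies $u(0)=0$ and
\[
-\LL_2^xu=g_{x,x'}-\big(\bar b(x)-\bar b(x')\big),
\]
where
\[
g_{x,x'}(y)=b(x,y)-b(x',y)+\nabla_y\Phi(x',y)\big(f(x,y)-f(x',y)\big).
\]
Since $p+\bt-1=m$, we have $|g_{x,x'}|\le C|x-x'|\jb y^m$. Proposition \ref{Perg}(ii) gives $\bar b(x)-\bar b(x')=\mu^x(g_{x,x'})$, so $\bar b$ is locally Lipschitz. Lemma \ref{Lap} with $r=\bt$ now gives the second estimate in \eqref{P2}.

Together with the local $C^{1+\gamma}$ bound, this shows that $\nabla_y\Phi$ is jointly continuous. Let $x\to x'$ in the formula for $\bar b(x)-\bar b(x')$, and use the continuity and the moment bounds of $\mu^x$. We find that $\bar b$ is differentiable, with the continuous derivative
\[
\nabla\bar b(x)=\int\big(\nabla_xb+\nabla_y\Phi\,\nabla_xf\big)(x,y)\,\mu^x(dy).
\]

\emph{Behavior at infinity.} It suffices to show that $R^{-\theta}\Phi(x_R,Rz_R)\to\Phi_\infty(x,z)$ whenever $(x_R,z_R)\to(x,z)$. For $z=0$ this follows from \eqref{P1}. For $z\ne0$, let $\zeta$ be as in \eqref{Phiinf} and fix $u_0<u_*$. The process $\zeta^R_u=R^{-1}Y^{x_R,Rz_R}_{R^{1-p}u}$ has drift $R^{-p}f(x_R,R\,\cdot)$ and a stable noise of size $R^{(1-p)/\alpha-1}\to0$. By (A3) and Gronwall's inequality, $\zeta^R\to\zeta$ uniformly on $[0,u_0]$ in probability.

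Let $\tau_R$ be the minimum of $u_0$ and the first time at which $|\zeta^R-\zeta|$ exceeds $|\zeta_{u_0}|/2$. Formula \eqref{dynkin} reads
\[
R^{-\theta}\Phi(x_R,Rz_R)=\EE\int_0^{\tau_R}R^{-q}\tilde b(x_R,R\zeta^R_u)\,du+R^{-\theta}\EE\Phi(x_R,R\zeta^R_{\tau_R}).
\]
The first term tends to $\int_0^{u_0}b_\infty(x,\zeta_u)du$ by bounded convergence. By \eqref{mom}, $\EE|\zeta^R_{\tau_R}|^{r_*}$ is bounded. So, by \eqref{P1}, the second term is asymptotically at most $C|\zeta_{u_0}|^\theta$ in absolute value. Letting $u_0\uparrow u_*$ and using Lemma \ref{Lexc} completes the proof.
\end{proof}

\section{Proof of main results}

We often drop the superscript $\ep$ from $X^\ep$ and $Y^\ep$.

\subsection{The proof of Theorem \ref{T1}}

Replace $x$ in the coefficients by $\chi(x)$, where $\chi$ is smooth, has compact support and is the identity on a large ball. This does not change $X^\ep$, $\bar X$ or $Z$ before the slow variables leave the ball. We show below that $X^\ep\to\bar X$ uniformly in probability for the modified system, and $\bar X$ stays in a large ball with high probability. It therefore suffices to treat the modified system, for which all the bounds are uniform in $x$.

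Put $\rho=\ep^{-1/\alpha}$ and $\vartheta=\theta\vee(\alpha/2)$. Note that $a_\ep/\ep\ge\rho^\vartheta$ for small $\ep$. Since $p,q>0$, we have
\begin{equation}\label{key}
1-p<\theta\wedge1<\alpha(\theta\wedge1).
\end{equation}
Let $\Psi=\Phi*\varphi_h$, where $\varphi_h$ is a standard mollifier in $(x,y)$ at the scale $h=1/\rho$. Put $\Theta^\ep(x,y,w)=\Psi(x,y+w)-\Psi(x,y)$ and
\[
M_t=\int_0^t\!\!\int\Theta^\ep(X_{s-},Y_{s-},\rho z)\,\tilde N^2(ds,dz).
\]
The substitution $w=\rho z$ turns $\nu_2(dz)$ into $\ep^{-1}\nu_2(dw)$.

\begin{lemma}\label{Ldec}
We have
\[
\int_0^t\tilde b(X_s,Y_s)\,ds=\ep\big[M_t-\Psi(X_t,Y_t)+\mathcal R_t\big],\qquad\sup_{t\le T}|\mathcal R_t|=o_\PP(\rho^\vartheta).
\]
\end{lemma}

\begin{proof}
The function $\Psi$ satisfies \eqref{P1} and \eqref{P2}, and $|\nabla_x^2\Psi|\le C\rho\jb y^{\bt}$. By \eqref{PE},
\[
\LL^x_2\Psi(x,y)=\iint\varphi_h(x-x',y-y')\big[-\tilde b(x',y')+\nabla_y\Phi(x',y')(f(x,y)-f(x',y'))\big]dx'dy' .
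\]
Hence $|\LL_2^x\Psi+\tilde b|\le C\rho^{-1}\jb y^m$. Let $\LL_1=b\cdot\nabla_x-\sigma^\alpha(-\Delta_x)^{\alpha/2}$. Since $\int(\rho|z|^2\wedge|z|)\nu_1(dz)=C\rho^{\alpha-1}$, we have
\[
|\LL_1\Psi|\le C\jb y^{q+\bt}+C\rho^{\alpha-1}\jb y^{\bt}.
\]
It\^o's formula gives the stated identity with
\[
\mathcal R_t=\Psi(x,y)+\int_0^t\big[\ep^{-1}(\LL_2\Psi+\tilde b)+\LL_1\Psi\big](X_s,Y_s)\,ds+M^1_t .
\]
Here $M^1$ is an integral against $\tilde N^1$ whose integrand is bounded by $C|z|\jb{Y_{s-}}^{\bt}$. The Lebesgue integral is at most
\[
C\int_0^T\Big(\rho^{\alpha-1}\jb{Y_s}^m+\jb{Y_s}^{q+\bt}+\rho^{\alpha-1}\jb{Y_s}^{\bt}\Big)ds .
\]
Each of the three terms is $o_\PP(\rho^\vartheta)$ by Lemma \ref{LY}(ii). Indeed, $\alpha-1<\alpha/2\le\vartheta$ and $m<\alpha_*$, while
\[
q+\bt-\alpha_*=\theta+\bt-\alpha<\theta,\qquad\bt-\alpha_*<\theta+1-\alpha,
\]
the last inequality by \eqref{key}. Finally, $\int(a^2|z|^2\wedge a|z|)\nu_1(dz)=Ca^\alpha$ for $a>0$. By (M1) in the Appendix, we get $\sup|M^1|=o_\PP(\rho^\vartheta)$ as soon as $\int_0^T\jb{Y_s}^{\alpha\bt}ds=o_\PP(\rho^{\alpha\vartheta})$. This holds because \eqref{key} gives $\alpha\bt-\alpha_*<\alpha\theta$.
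\end{proof}

By \eqref{P1} and \eqref{P2},
\begin{equation}\label{env}
|\Theta^\ep(x,y,w)|\le\begin{cases}C\min\{|w|\jb y^{\bt-1},\jb y^\theta\},&|w|\le\jb y,\\ C|w|^\theta,&|w|>\jb y.\end{cases}
\end{equation}
Put $r_0=2\theta-\alpha(\theta\wedge1)$. Integrating the first bound, and using \eqref{key}, we get
\begin{equation}\label{small}
\int_{|w|\le\jb y}|\Theta^\ep(x,y,w)|^2\nu_2(dw)\le C\jb y^{r_0},\qquad r_0-\alpha_*<2\theta-\alpha .
\end{equation}

\begin{lemma}\label{Llln}
We have $\sup_{t\le T}|X_t-\bar X_t|\to0$ in probability. Suppose that $g^\ep\to g$ locally uniformly, that $g$ is continuous, and that $|g^\ep|\le C\jb y^r$ for some $r<\alpha_*$. Then, in probability,
\[
\int_0^tg^\ep(X_s,Y_s)\,ds\to\int_0^t\!\!\int g(\bar X_s,y)\,\mu^{\bar X_s}(dy)\,ds .
\]
\end{lemma}

\begin{proof}
Take $k\in(1,2\wedge\kappa)$. For the integrand of $\ep M$, the quantity in (M1) is at most
\[
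C\ep\int_0^T\jb{Y_s}^{r_0}ds+C\ep^{k-1}\int_{|w|>1}|w|^{k\theta}\nu_2(dw).
\]
This tends to $0$ in probability by \eqref{small} and Lemma \ref{LY}. Also $\ep\sup_t|\Psi(X_t,Y_t)|=O_\PP(\rho^{\theta-\alpha})$. So Lemma \ref{Ldec} gives $\sup_t|\int_0^t\tilde b(X_s,Y_s)ds|\to0$, and Gronwall's inequality proves the first claim.

The construction of $\Phi$ and the estimates just made use only the bounds on $b$ in (A1) and (A2). They apply equally to the corrector of any $g\in C^\infty_c(\RR^{d_1}\times\RR^{d_2})$, and give
\[
\int_0^t\big[g(X_s,Y_s)-\mu^{X_s}(g(X_s,\cdot))\big]ds\to0 .
\]
This proves the second claim for $g^\ep=g\in C_c^\infty$. The general case follows by uniform approximation on compact sets. The region of large $|y|$ is controlled by the moments of an order $r'\in(r,\alpha_*)$, from Lemma \ref{LY}(ii) and Proposition \ref{Perg}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
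We first find the limit of $\hat M=(\ep/a_\ep)M$.

\emph{The case $\kappa<2$.} Here $\hat M=\rho^{-\theta}M$. The part of $\hat M$ with $|\rho z|\le\jb{Y_{s-}}$ has predictable quadratic variation at most $C\rho^{\alpha-2\theta}\int_0^T\jb{Y_s}^{r_0}ds$. This tends to $0$ by \eqref{small} and Lemma \ref{LY}(ii).

The integrand of the remaining part is bounded by $C|z|^\theta$. For each fixed $s$ and $z\ne0$ it converges in probability to $\Phi_\infty(\bar X_{s-},z)$. This follows from Proposition \ref{Preg}(ii), Lemma \ref{Llln} and $Y_s=o_\PP(\rho)$. Since $\alpha/2<\theta<\alpha$, we have $\int(|z|^{2\theta}\wedge|z|^\theta)\nu_2(dz)<\infty$. Dominated convergence and (M1) give, uniformly on $[0,T]$ in probability,
\[
\hat M_t\to\int_0^t\!\!\int\Phi_\infty(\bar X_{s-},z)\,\tilde N^2(ds,dz).
\]

\emph{The case $\kappa>2$.} The predictable quadratic variation of $\hat M$ is $\int_0^tg^\ep(X_s,Y_s)ds$, where
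\[
g^\ep(x,y)=\int\Theta^\ep(x,y,w)^{\otimes2}\nu_2(dw).
\]
By \eqref{env} and \eqref{small}, $|g^\ep|\le C\jb y^{r_0}$ with $r_0<\alpha_*$, and $g^\ep$ converges locally uniformly to the corresponding integral for $\Phi$. By Lemma \ref{Llln}, the quadratic variation converges to $\int_0^t\Sigma(\bar X_s)ds$. For each $\eta>0$ the same lemma applies, with limit zero, to
\[
\int|\Theta^\ep|^2\mathbf 1_{\{|\Theta^\ep|>\eta\ep^{-1/2}\}}\nu_2(dw).
\]
This is the Lindeberg condition.

\emph{The case $\kappa=2$.} Put $l=\log(1/\ep)=\alpha\log\rho$. The part of $\hat M$ with $|\rho z|\le\jb{Y_{s-}}$ has predictable quadratic variation at most $Cl^{-1}\int_0^T\jb{Y_s}^{r_0}ds\to0$, because $r_0<\alpha_*$. On the complement, the integrand is bounded by $Cl^{-1/2}|z|^\theta$. So the part with $|z|>1$ vanishes by (M1).

What remains has jumps bounded by $Cl^{-1/2}$. Its predictable quadratic variation is $\int_0^tg^\ep(X_s,Y_s)ds$, where now
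\[
g^\ep(x,y)=\frac1l\int_{\jb y<|w|\le\rho}\Theta^\ep(x,y,w)^{\otimes2}\nu_2(dw).
\]
This function is bounded, since $2\theta=\alpha$. By Proposition \ref{Preg}(ii), $\Theta^\ep(x,y,w)=\Phi_\infty(x,w)+o(|w|^\theta)$ as $|w|\to\infty$ and $\ep\to0$, locally uniformly in $(x,y)$. Polar coordinates then show that $g^\ep(x,y)\to\Sigma(x)$ locally uniformly. By Lemma \ref{Llln}, the quadratic variation again converges to $\int_0^t\Sigma(\bar X_s)ds$.

In the last two cases we condition on $L^1$. Every sequence $\ep\to0$ has a subsequence along which the above convergences hold almost surely, for rational $t$ and $\eta$. Given $L^1$, the integrals against $\tilde N^2$ are still local martingales and $\bar X$ is deterministic. So (M2) applies under the conditional law, and $(\hat M,L^1)$ converges in law to $(\int_0^\cdot\Sigma(\bar X_s)^{1/2}dW_s,L^1)$.

\emph{Conclusion.} Put
\[
S^\ep_t=\frac{\ep}{a_\ep}\Psi(X_t,Y_t),\qquad H^\ep_t=\int_0^1\nabla\bar b\big(\bar X_t+v(X_t-\bar X_t)\big)dv .
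\]
Then $H^\ep$ is bounded and converges to $\nabla\bar b(\bar X)$ uniformly in probability. By \eqref{P1} and Lemma \ref{LY}(i), $\sup_t|S^\ep_t|\to0$ in probability if $\kappa\ge2$. If $\kappa<2$, then $\sup_t|S^\ep_t|=O_\PP(1)$ and $S^\ep_t\to0$ in probability for each $t$. In all cases $\int_0^T|S^\ep_t|dt\to0$. By Lemma \ref{Ldec}, $\hat Z=Z^\ep+S^\ep$ satisfies
\[
\hat Z_t=\int_0^tH^\ep_s\hat Z_s\,ds+\hat M_t+o_\PP(1),
\]
uniformly in $t\le T$. The solution of a linear integral equation depends continuously on its coefficient and its forcing in the uniform norm. Both assertions follow.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}

From now on $\sigma=0$ and
\[
R=\ep^{-1/\theta},\qquad\lambda=\ep^{\kappa-1}=R^{\theta-\alpha}.
\]
Write $\ep^{-1/\alpha}L^2=R\hat L$, so that $\hat L$ has L\'evy measure $\lambda\nu_2$. We call a jump of $\hat L$ \emph{large} if its size exceeds $\delta$, and we let $\PP^\delta$ be the law of the system with the large jumps removed. The large jumps are independent of the rest of the noise. Hence, for any event $G$ determined by the system on $[0,T]$,
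\begin{equation}\label{split}
\PP(G)=(1+O(\lambda))\Big[\PP^\delta(G)+\lambda\int_0^T\!\!\int_{|z|>\delta}\PP^\delta_{t,z}(G)\,\nu_2(dz)\,dt\Big]+O(\lambda^2),
\end{equation}
where $\PP^\delta_{t,z}$ has one jump $z$ inserted at time $t$. In particular, convergence in probability means the same under $\PP$ and under every $\PP^\delta$.

\begin{lemma}\label{Lfast}
(i) Let $\Lambda,T,\eta>0$. There are $\delta_0,K_0>0$ with the following property for every $\delta\le\delta_0$ and $K\ge K_0$. Outside an event of $\PP^\delta$-probability $o(\lambda)$, uniformly in $x$ and in $|y|\le\Lambda R$,
\begin{equation}\label{path}
\ep|Y_t|^\theta+\frac{\theta\beta}2\int_s^t|Y_u|^q\mathbf 1_{\{|Y_u|\ge K\}}du\le\ep|Y_s|^\theta+\eta\qquad\text{for all }0\le s\le t\le T .
\end{equation}

(ii) For each $T>0$ there are $r_\ep\to\infty$ with $r_\ep=o(R)$ such that $\PP(|Y_T|>r_\ep)=o(\lambda)$, uniformly in $x$ and in $|y|\le R$.
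\end{lemma}

\begin{proof}
(i) Let $\hat V$ be smooth, radial and radially nondecreasing, with $\hat V=0$ on $B_{1/2}$ and $\hat V=|y|^\theta$ outside $B_1$. Put $\hat V_K=K^\theta\hat V(\cdot/K)$, so that $|\hat V_K-|y|^\theta|\le K^\theta$. For large $K$, (A1) gives
\[
f\cdot\nabla\hat V_K\le-\tfrac12\theta\beta|y|^q\mathbf 1_{\{|y|\ge K\}}.
\]
The bound \eqref{second} with $r=\theta$ holds for $\hat V$, with the same proof. By scaling, $\cA\hat V_K\le CK^{\theta-\alpha}$, and this remains true after any radial truncation of $\nu_2$. By It\^o's formula, \eqref{path} holds with $\eta$ replaced by
\[
2\ep K^\theta+CTK^{\theta-\alpha}+\mathcal M_t-\mathcal M_s ,
\]
where $\mathcal M$ is the martingale part of $\ep\hat V_K(Y)$. Choose $K_0$ so that $CTK_0^{\theta-\alpha}\le\eta/4$.

Stop $\mathcal M$ when $\ep|Y|^\theta$ first exceeds $\Lambda^\theta+2\eta$, and let $\delta\le1$. If $\theta>1$, a jump $z$ of $\hat L$ changes $\mathcal M$ by at most $C|z|$, so the predictable quadratic variation is at most $C\lambda$. If $\theta\le1$, then $\hat V_K$ is both $\theta$-H\"older and Lipschitz, uniformly in $K\ge1$. The change is then at most $CR^{v-\theta}|z|^v$ for every $v\in[\theta,1]$. Taking such a $v$ with $\alpha<2v<\alpha+\theta$, we bound the quadratic variation by $C\lambda R^{2v-2\theta}=CR^{2v-\alpha-\theta}$.

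In both cases the jumps are at most $C\delta^{\theta\wedge1}$ and the quadratic variation is at most $C\ep^{c_0}$, where $c_0>0$ and $C$ do not depend on $\delta$ or $K$. By (M3), the probability that $\sup|\mathcal M|\ge\eta/4$ is $O(\ep^{N})$ with $N=c\eta\delta^{-(\theta\wedge1)}$. This is $o(\lambda)$ for small $\delta$. On the complementary event, \eqref{path} holds up to the stopping time for small $\ep$. Taking $s=0$ shows that the stopping time exceeds $T$.

(ii) Take $K$ so large that $\frac12\theta\beta K^qT>\Lambda^\theta+\eta$. Then \eqref{path} forces $|Y_s|<K$ for some $s\le T$, and so $\ep|Y_T|^\theta\le2\eta$ for small $\ep$. Thus, uniformly in $x$ and $|y|\le\Lambda R$, the $\PP^\delta$-probability of $G=\{\ep|Y_T|^\theta>2\eta\}$ is $o(\lambda)$ for small $\delta$, and it is $o(1)$ for every $\delta$.

Now let $|y|\le R$. Under $\PP^\delta_{t,z}$ with $t<T$, part (i) gives $|Y_t|\le(2+|z|)R$ with probability tending to one. The preceding bound, on the horizon $T-t$, gives $\PP^\delta_{t,z}(G)\to0$. By \eqref{split} and dominated convergence, $\PP(G)=o(\lambda)$ uniformly. As $\eta$ is arbitrary, a diagonal argument provides $r_\ep$.
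\end{proof}

\begin{lemma}\label{Lavg}
Let $\cK\subset\RR^{d_1}$ be compact and $T,\eta>0$. There is $\delta_1>0$ such that for every $\delta\le\delta_1$,
\[
\sup_{x\in\cK,\,|y|\le\delta_1R}\PP^\delta\Big(\sup_{t\le T}|X_t-\bar X_t(x)|>\eta\Big)=o(\lambda).
\]
\end{lemma}

\begin{proof}
Localize as in Subsection 4.1, with a ball containing the $\eta$-neighborhood of the averaged trajectories from $\cK$ up to time $T$. By Gronwall's inequality, it suffices to show for each $\eta'\in(0,1)$ that
\begin{equation}\label{goal}
\sup_{t\le T}\Big|\int_0^t\tilde b(X_s,Y_s)\,ds\Big|\le C\eta'
\end{equation}
outside an event of probability $o(\lambda)$, with $C$ independent of $\eta'$. By Lemma \ref{Lfast}(i), for small $\delta_1$ and large $K$ we may assume that
\begin{equation}\label{tail}
\int_0^T|Y_s|^q\mathbf 1_{\{|Y_s|\ge K\}}ds\le C\eta' .
\end{equation}
Let $\chi_K(y)$ be a continuous cutoff equal to $1$ on $B_K$ and to $0$ outside $B_{2K}$. Put $g=\chi_Kb-\mu^x(\chi_Kb(x,\cdot))$. This function is uniformly continuous, and for large $K$,
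\[
|g|\le CK^q,\qquad|\tilde b-g|\le\eta'+C|y|^q\mathbf 1_{\{|y|\ge K\}} .
\]
So it remains to prove \eqref{goal} with $g$ in place of $\tilde b$.

By \eqref{unif} there is $\ell$ such that $|\EE\int_0^\ell g(x,Y^{x,y}_s)ds|\le\eta'\ell$ for all $x$ and $|y|\le K$. On $[0,\ell]$, the process $(X_{\ep s},Y_{\ep s})$ under $\PP^\delta$ converges in law to $(x,Y^{x,y}_s)$, uniformly in these initial values. Indeed, the slow drift is of order $\ep$ on this scale and the truncation level $\delta R$ tends to infinity. Define
\[
s_1=\inf\{t\ge0:|Y_t|\le K\},\qquad s_{k+1}=\inf\{t\ge s_k+\ep\ell:|Y_t|\le K\}.
\]
These times are finite, by the Lyapunov argument for \eqref{mom}. By the strong Markov property, the variables $I_k=\int_{s_k}^{s_k+\ep\ell}g(X_s,Y_s)ds$ satisfy, for small $\ep$,
\[
|I_k|\le CK^q\ep\ell,\qquad|\EE^\delta(I_k\mid\mathscr F_{s_k})|\le2\eta'\ep\ell .
\]
At most $T/(\ep\ell)+1$ of these blocks start before $T$. By the maximal Azuma--Hoeffding inequality, all the corresponding partial sums of $(I_k)$ are at most $C\eta'$ in absolute value, outside an event of probability $O(e^{-c/\ep})$. An incomplete last block contributes $O(\ep)$. Outside the blocks we have $|Y_s|>K$, hence $|g|\le C|Y_s|^q$, and \eqref{tail} applies. This proves \eqref{goal}.
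\end{proof}

\begin{lemma}\label{Lone}
If $x_\ep\to x$ and $y_\ep/R\to z$, then $\sX^\ep\to\sX_{x,0,z}$ in probability.
\end{lemma}

\begin{proof}
For $z=0$ this follows from Lemma \ref{Lavg}. Let $z\ne0$ and let $(\xi,\zeta)$ solve \eqref{exc}. In the time $u=R^qt$, the pair $(X,Y/R)$ has the drift
\[
\big(R^{-q}b(\xi,R\zeta),\,R^{-p}f(\xi,R\zeta)\big)
\]
and the noise $\hat L_{R^{-q}u}\to0$. By (A3) and Gronwall's inequality, it converges to $(\xi,\zeta)$ in probability, uniformly on $[0,u_0]$ for every $u_0<u_*$.

Given $\eta>0$, take $\delta_1$ from Lemma \ref{Lavg} for a compact neighborhood $\cK$ of $\cE(x,z)$. By Lemma \ref{Lexc} we can choose $u_0$ so that $|\zeta_{u_0}|<\delta_1$ and the rest of the excursion has length less than $\eta$. After the time $R^{-q}u_0\to0$, Lemma \ref{Lavg} shows that, with probability tending to one, $X$ stays within $\eta$ of an averaged trajectory started at $\xi_{u_0}+o(1)$. So the distance from $\sX^\ep$ to $\sX_{x,0,z}$ is at most $C\eta$ with probability tending to one.
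\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\delta>0$, $t\in(0,T)$ and $z$. Under $\PP^\delta_{t,z}$, Lemmas \ref{Lfast}(i) and \ref{Lavg} show that $X\to\bar X(x)$ uniformly on $[0,t]$ and $Y_t/R\to z$, in probability. By the Markov property and Lemma \ref{Lone},
\begin{equation}\label{cond}
\sX^\ep\to\sX_{x,t,z}\quad\text{in $\PP^\delta_{t,z}$-probability}.
\end{equation}
For an open set $\mathcal O$, use \eqref{split}, \eqref{cond} and Fatou's lemma, and then let $\delta\to0$. This gives the lower bound.

A closed set $\mathcal F$ with $\bar\sX_x\notin\mathcal F$ is at a positive distance from $\bar\sX_x$. For small $\delta$, Lemma \ref{Lavg} gives $\PP^\delta(\sX^\ep\in\mathcal F)=o(\lambda)$. The upper bound follows from \eqref{split}, \eqref{cond} and the reverse Fatou lemma. By Lemma \ref{Lexc}, $\sX_{x,t,z}\notin\mathcal F$ when $|z|$ is small, so $\mathbf n_x(\mathcal F)<\infty$.
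\end{proof}

\subsection{The proof of Theorem \ref{T3}}

Let $P_T$ be the transition kernel of $(X,Y)$ over time $T$, and put $G_j=U_j\times B_{r_\ep}$ with $r_\ep$ from Lemma \ref{Lfast}(ii). For an attractor, the empirical measures $T^{-1}\int_0^T\delta_{\bar X_t(x)}dt$ converge weakly to $\pi$, uniformly for $x$ in compact subsets of the basin. Indeed, every limit point is invariant and is carried by the attractor.

\begin{lemma}\label{Lblock}
Let $\eta>0$. For all large $T$, and then for all small $\ep$, we have on $G_i$
\[
P_T(\cdot,G_j)\ge T\lambda(Q_{ij}-\eta)\quad(j\ne i),\qquad P_T(\cdot,G_i)\ge1+T\lambda(Q_{ii}-\eta).
\]
\end{lemma}

\begin{proof}
For large $T$ we have $\bar X_T(U_i)\subset U_i^\circ$. Theorem \ref{T2} holds along arbitrary sequences of initial values in $G_i$ with convergent first component, and $\PP(|Y_T|>r_\ep)=o(\lambda)$. It therefore suffices to show that, uniformly in $x\in U_i$ as $T\to\infty$,
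\begin{equation}\label{ends}
\begin{aligned}
\liminf T^{-1}\mathbf n_x(\text{the curve ends in }U_j^\circ)&\ge Q_{ij}\qquad(j\neq i),\\
\limsup T^{-1}\mathbf n_x(\text{the curve ends outside }U_i^\circ)&\le-Q_{ii}.
\end{aligned}
\end{equation}
Let $\hat U_j\subset\cB_j$ be the compact closure of the forward orbit of $U_j$. Take open sets $O_j\supset\hat U_j$ with compact closure in $\cB_j$, and $T_0$ with $\bar X_t(O_j)\subset U_j^\circ$ for all $t\ge T_0$ and all $j$.

If $t\le T-T_0$ and $\Gamma(\bar X_t(x),z)\in O_j$, then $\sX_{x,t,z}$ ends in $U_j^\circ$. If $t>T-T_0$ and $T$ is large, then $\bar X_t(x)$ is close to $A_i$. By stability, the curve then ends in $U_i^\circ$ whenever $|z|$ is below a fixed threshold. So these late times contribute only $O(T_0)$ to the second measure in \eqref{ends}.

By Lemma \ref{Lexc}, the function $x'\mapsto\nu_2\{z:\Gamma(x',z)\in O_j\}$ is lower semicontinuous. The function $x'\mapsto\nu_2\{z:\Gamma(x',z)\notin O_i\}$ is bounded and upper semicontinuous on $\hat U_i$. The convergence of the empirical measures now gives \eqref{ends} with the right-hand sides
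\[
(\pi_i\otimes\nu_2)\{\Gamma\in O_j\}\qquad\text{and}\qquad(\pi_i\otimes\nu_2)\{\Gamma\notin O_i\}.
\]
As $O_j\uparrow\cB_j$, these tend to $Q_{ij}$ and, by \eqref{B}, to $-Q_{ii}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Define $Q^\eta$ by $Q^\eta_{ij}=(Q_{ij}-\eta)^+$ for $j\ne i$ and $Q^\eta_{ii}=Q_{ii}-\eta$. By Lemma \ref{Lblock} and the Markov property, on $G_i$,
\begin{equation}\label{iter}
P_{NT}(\cdot,G_j)\ge\big((I+T\lambda Q^\eta)^N\big)_{ij},
\end{equation}
and the right-hand side tends to $(e^{tQ^\eta})_{ij}$ when $NT\lambda\to t$. Take $T$ so large that $\bar X_T(x)\in U_i^\circ$ and $\bar X_t(U_j)\subset U_j^\circ$ for all $t\ge T$ and all $j$. Then $(X_T,Y_T)\in G_i$ with probability tending to one.

Choose integers $N_l$ with $t_l/\lambda-N_lT\in[T,2T)$. If the system is in $G_{i_l}$ at time $N_lT$, then by Lemma \ref{Lavg} we have $X_{t_l/\lambda}\in U_{i_l}$ with probability tending to one. Hence, with $i_0=i$ and $t_0=0$,
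\[
\liminf_{\ep\to0}\PP\big(X_{t_l/\lambda}\in U_{i_l},\ l\le k\big)\ge\prod_{l=1}^k\big(e^{(t_l-t_{l-1})Q^\eta}\big)_{i_{l-1}i_l}.
\]
Let $\eta\to0$. The events on the left are disjoint for different $(i_1,\dots,i_k)$, and the resulting lower bounds add up to one. So they are the limits.

(ii) For a large constant $C'$, the generator of \eqref{sys} applied to $\jb x+C'\ep V_\theta(y)$ is at most $C-c(\jb x+\jb y^q)$. By the Krylov--Bogoliubov argument, invariant probabilities exist, and each of them satisfies $\Pi^\ep(\jb x+\jb y^q)\le C$. Also, all large balls are forward invariant under the averaged flow. Given $\eta>0$, choose such a ball $\cK$ and a number $K$ with $\Pi^\ep(\cK\times B_K)\ge1-\eta$ for all $\ep$.

The measure $\nu_2$ is infinite. By \eqref{B}, lower semicontinuity and compactness, we can choose the sets $O_j$ above so that $\nu_2\{z:\Gamma(x,z)\in\bigcup_jO_j\}>1$ for all $x\in\cK$. Put $G=\bigcup_jG_j$. For large $T$ and small $\ep$, Theorem \ref{T2}, Lemma \ref{Lfast}(ii) and Lemma \ref{Lblock} give
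\[
P_T(\cdot,G)\ge T\lambda/2\ \text{ on }\cK\times B_K,\qquad P_T(\cdot,G^c)\le n\eta T\lambda\ \text{ on }G .
\]
Under $\Pi^\ep$, the mass that enters $G$ in time $T$ equals the mass that leaves it. Therefore $\Pi^\ep((\cK\times B_K)\setminus G)\le2n\eta$, and $\Pi^\ep(G^c)\le(2n+1)\eta$.

Since $\eta$ and the $U_j$ are arbitrary, every weak limit point of the $x$-marginals is carried by $\bigcup_jA_j$. By Lemma \ref{Lavg} it is invariant under the averaged flow, so it has the form $\sum_jw'_j\pi_j$. Along the corresponding sequence, $\Pi^\ep(G_j)\to w'_j$. Stationarity and \eqref{iter} give $w'\ge w'e^{tQ}$ componentwise for every $t>0$. Both sides are probability vectors, so equality holds and $w'=w$.
\end{proof}

\subsection{The proof of Theorem \ref{T4}}

Let $U\subset D$ be a compact neighborhood of $A$ containing $x$, and put $G=U\times B_{r_\ep}$. We claim that for each $\eta>0$, for large $T$ and small $\ep$,
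\begin{align}
\PP(\tau^\ep\le T)&\ge T\lambda(Q_D-\eta)&&\text{for initial values in }D\times B_{r_\ep},\label{ex1}\\
\PP\big(\tau^\ep\le T\text{ or }(X_T,Y_T)\notin G\big)&\le T\lambda(Q_D+\eta)&&\text{for initial values in }G.\label{ex2}
\end{align}
For \eqref{ex1}, apply Theorem \ref{T2} to the open set of curves that leave $\overline D$. For $x\in\overline D$, its $\mathbf n_x$-measure is at least $\int_0^T\nu_2\{z:\cE(\bar X_t(x),z)\not\subset\overline D\}dt$. The integrand is a lower semicontinuous function of $\bar X_t(x)$, with $\pi$-integral $Q_D$.

For \eqref{ex2}, use the closed set of curves that meet $D^c$ or end outside $U^\circ$. Choose $T_0$ with $\bar X_t(\overline D)\subset U^\circ$ for $t\ge T_0$. Since $D$ is forward invariant, $\sX_{x,t,z}$ is not in this set if $t\le T-T_0$ and $\cE(\bar X_t(x),z)\subset D$. The later times contribute $O(T_0)$, as in Lemma \ref{Lblock}. The function $x'\mapsto\nu_2\{z:\cE(x',z)\not\subset D\}$ is bounded and upper semicontinuous on the closure of the forward orbit of $U$, and its $\pi$-integral is $Q_D$. In both cases, the convergence of the empirical measures proves the claim.

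Now iterate \eqref{ex1} and \eqref{ex2} as in \eqref{iter}, with the two states $G$ and ``has exited'', the second being absorbing. Letting $\eta\to0$, we get
\[
\liminf_{\ep\to0}\PP(\lambda\tau^\ep>t)\ge e^{-Q_Dt},\qquad\liminf_{\ep\to0}\PP(\lambda\tau^\ep\le t)\ge1-e^{-Q_Dt}.
\]
This proves the convergence in law.

It remains to prove uniform integrability. Let $K$ be the radius in \eqref{mom} for $r=\theta$. By \eqref{ex1}, each visit to $D\times B_K$ is followed by an exit within time $T$ with conditional probability at least $c\lambda$. So the expected time that $Y$ spends in $B_K$ before $\tau^\ep$ is at most $C/\lambda$, whatever the initial value. Then \eqref{mom} gives
\[
\EE_{x',y'}\tau^\ep\le C\lambda^{-1}+C\ep V_\theta(y')\qquad\text{for all }(x',y')\in D\times\RR^{d_2}.
\]
By the Markov property at time $N/\lambda$,
\[
\EE(\lambda\tau^\ep-N)^+\le C\,\PP(\lambda\tau^\ep>N)+C\lambda\ep\,\EE V_\theta(Y_{N/\lambda}).
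\]
Take $r\in(\theta,\alpha)$. By \eqref{mom} and Jensen's inequality, the last term is at most
\[
C\lambda\ep\big(V_r(y)+CN/(\lambda\ep)\big)^{\theta/r},
\]
which tends to $0$. Hence $\limsup_{\ep\to0}\EE(\lambda\tau^\ep-N)^+\le Ce^{-Q_DN}$ for every $N$, and the means converge.\qed

\section{Appendix}

We first state the known results used above. The exponent $\gamma$ is the one fixed in Section 3.

\smallskip\noindent\textbf{(R1)} (\cite[Theorem 3.4]{Pr}) If $F$ and $g$ are bounded and $\gamma$-H\"older on $\RR^{d_2}$ and $\omega>0$, then $\omega u-\cA u-F\cdot\nabla u=g$ has a solution in $C_b^{\alpha+\gamma}(\RR^{d_2})$.

\smallskip\noindent\textbf{(R2)} Let $u\in C^{1+\gamma}_{\rm loc}$ satisfy $|u|\le C_u\jb y^{\bt}$ and $\cA u+F\cdot\nabla u=g$ in the interior of $B_{2n}$, in the sense of distributions. Then
\[
\|u\|_{C^{1+\gamma}(B_n)}\le C\big(C_u+\|g\|_{L^\infty(B_{2n})}\big),\qquad\|u\|_{C^{\alpha+\gamma}(B_n)}\le C\big(C_u+\|g\|_{C^\gamma(B_{2n})}\big),
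\]
whenever the norms on the right are finite. The constants depend on $n$ and on the $L^\infty(B_{2n})$ and $C^\gamma(B_{2n})$ norm of $F$, respectively. For $F=0$ these are \cite[Corollaries 2.4 and 2.5]{RS}, applied to mollifications of $u$. Since $1<1+\gamma<\alpha$, the term $F\cdot\nabla u$ is of lower order. It is absorbed in the first estimate by the usual interpolation of scaled interior norms, and the second estimate then follows by moving it to the right-hand side.

\smallskip\noindent\textbf{(M1)} If $G^\ep$ is predictable and $\int_0^T\!\int(|G^\ep|^2\wedge|G^\ep|)\nu_k(dz)ds\to0$ in probability, then $\int_0^t\!\int G^\ep\tilde N^k(ds,dz)\to0$ uniformly on $[0,T]$ in probability. This follows from Lenglart's inequality \cite[I.3.30]{JS}, applied separately on $\{|G^\ep|\le1\}$ and $\{|G^\ep|>1\}$.

\smallskip\noindent\textbf{(M2)} (\cite[Theorem VIII.3.22]{JS}) Consider locally square integrable martingales, started at zero, that satisfy the Lindeberg condition. If their predictable quadratic variations converge in probability, at a dense set of times, to a deterministic continuous function, then they converge in law to the continuous Gaussian martingale with that covariance.

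\smallskip\noindent\textbf{(M3)} (Bennett--Freedman inequality) Let $\mathcal M$ be a real local martingale, started at zero, with jumps bounded by $j$ and predictable quadratic variation $\jb{\mathcal M}_T\le v$. Then $\PP(\sup_{t\le T}|\mathcal M_t|\ge a)\le2(ev/(aj))^{a/j}$. This follows from the supermartingales $\exp\{\pm s\mathcal M-j^{-2}(e^{sj}-1-sj)\jb{\mathcal M}\}$, $s>0$.

\smallskip
We now prove the a priori estimates. Condition (A1) is assumed throughout.

\begin{lemma}\label{Llyap}
For every $r\in(0,\alpha)$ there are $c,C,K>0$, independent of $x$, such that
\begin{gather}
\int|V_r(y+z)+V_r(y-z)-2V_r(y)|\,\nu_2(dz)\le C\jb y^{r-\alpha},\label{second}\\
\LL^x_2V_r\le-c\jb y^{r+p-1}+C\mathbf 1_{B_K}.\label{lyap}
\end{gather}
System \eqref{sys} has a unique global strong solution, and for every bounded stopping time $\tau$,
\begin{equation}\label{mom}
\ep\,\EE V_r(Y^\ep_\tau)+c\,\EE\int_0^\tau\jb{Y^\ep_s}^{r+p-1}ds\le\ep V_r(y)+C\,\EE\int_0^\tau\mathbf 1_{B_K}(Y^\ep_s)\,ds .
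\end{equation}
The same holds for \eqref{frozen}, with $\ep=1$.
\end{lemma}

\begin{proof}
The integrand in \eqref{second} is at most $C\jb y^{r-2}|z|^2$ for $|z|\le\jb y/2$, and at most $C|z|^r$ otherwise. This gives \eqref{second}. By (A1), $f\cdot\nabla V_r\le r\jb y^{r-2}(C-\beta|y|^{p+1})$. Since $r+p-1>r-\alpha$, we obtain \eqref{lyap}.

The coefficients are locally Lipschitz, so there is a unique local solution. For large $C'$, the generator of \eqref{sys} applied to $\log\jb x+C'\ep V_\theta(y)$ is bounded above, which excludes explosion. Estimate \eqref{mom} follows from It\^o's formula, localization and Fatou's lemma.
\end{proof}

Since $x\cdot\bar b(x)\le C\jb x^2$, the function $\log\jb x$ also excludes explosion for \eqref{avg}.

\begin{lemma}\label{LY}
Let $\rho=\ep^{-1/\alpha}$ and fix the initial value.

(i) We have $\sup_{t\le T}|Y^\ep_t|=O_\PP(\rho)$, and $Y^\ep_t=o_\PP(\rho)$ for each $t$.

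(ii) The integral $\int_0^T\jb{Y^\ep_t}^rdt$ has bounded expectation if $r<\alpha_*$. For any $r$, it is $o_\PP(\rho^s)$ whenever $s>(r-\alpha_*)^+$.
\end{lemma}

\begin{proof}
The first assertion of (ii) follows from \eqref{mom}. Take $0<r<\alpha$ and put $U=V_r(\cdot/\rho)$. By \eqref{second} and scaling, $\ep^{-1}\cA U\le C$. By (A1), $\ep^{-1}f\cdot\nabla U\le C\rho^{\alpha-2}\le C$. So $U(Y^\ep_t)+C(T-t)$ is a nonnegative supermartingale, which gives the first assertion of (i).

Moreover, $0\le U(y)-1\le|y/\rho|^r$ and $r<\alpha_*$. Hence, for $0<\delta<t$,
\[
\EE U(Y^\ep_t)-1\le\frac1\delta\int_{t-\delta}^t\big(\EE U(Y^\ep_v)-1\big)dv+C\delta\le C\delta^{-1}\rho^{-r}+C\delta .
\]
Letting $\ep\to0$ and then $\delta\to0$ proves the second assertion of (i). Finally, for any $r\ge\alpha_*$ and $r'<\alpha_*$,
\[
\int_0^T\jb{Y^\ep_t}^rdt\le\sup_{t\le T}\jb{Y^\ep_t}^{r-r'}\int_0^T\jb{Y^\ep_t}^{r'}dt=O_\PP(\rho^{r-r'}).
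\]
Taking $r'$ close to $\alpha_*$ completes the proof.
\end{proof}

\begin{lemma}\label{Lexc}
Assume (A3), and let $(\xi,\zeta)$ be the maximal solution of \eqref{exc}, defined on $[0,u_*)$. Then $|\zeta_u|\downarrow0$ as $u\uparrow u_*$ and, locally uniformly in $(x,z)$,
\begin{equation}\label{len}
\int_u^{u_*}|\dot\xi_v|\,dv\le C|\zeta_u|^\theta .
\end{equation}
The excursion is a continuous function of $(x,z)\in\RR^{d_1}\times\RR^{d_2}$ in the Fr\'echet distance. For the frozen ODE in \eqref{Phiinf}, we likewise have $|\zeta_u|\downarrow0$ and $\int_u^{u_*}|b_\infty(x,\zeta_v)|dv\le C|\zeta_u|^\theta$.
\end{lemma}

\begin{proof}
Passing to the limit in (A1), we get $y\cdot f_\infty\le-\beta|y|^{p+1}$ and $x\cdot b_\infty\le C\jb x^2|y|^q$. Also $|b_\infty|\le C|y|^q$ locally uniformly in $x$. Thus $\frac d{du}|\zeta_u|^\theta\le-\theta\beta|\zeta_u|^q$, and so
\[
\int_u^{u_*}|\zeta_v|^qdv\le\frac{|\zeta_u|^\theta}{\theta\beta}.
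\]
Since $\frac d{du}\log\jb{\xi_u}\le C|\zeta_u|^q$, the path $\xi$ is bounded, locally uniformly in $(x,z)$. This gives \eqref{len}. If $u_*<\infty$, then $\zeta_u\to0$ by maximality. If $u_*=\infty$, then $\zeta_u\to0$ because $|\zeta|^q$ is decreasing and integrable.

Continuity follows from the continuous dependence of solutions on $[0,u_0]$ for $u_0<u_*$, together with \eqref{len}. At $z=0$ it follows from \eqref{len} alone. The frozen ODE is treated in the same way.
\end{proof}

\end{document}
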